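\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Dj{D\rlap{\kern-.70em\raise0.75ex\vbox{\hrule width .3em height .03em}}}
\def\dj{d\kern-.30em\raise1.25ex\vbox{\hrule width .3em height .03em}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\V{\mathcal{V}}
\def\cL{\mathcal{L}}\def\G{\mathcal{G}}\def\K{\mathcal{K}}\def\cH{\mathcal{H}}
\def\C{\mathbb{C}}\def\e{\epsilon}\def\k{\kappa}
\def\id{\mathrm{id}}\def\ad{\mathrm{ad}}\def\inv{\mathrm{inv}}
\def\Mor{\mathrm{Mor}}\def\Rep{\mathrm{Rep}}\def\hor{\mathfrak{hor}}
\def\la{\rightharpoonup}\def\ra{\leftharpoonup}
\def\cot{\mathbin{\square}}
\def\bla#1{$(${\it #1\/}$)$}

\begin{document}
\title[Quantum Gauge Bundles]{Quantum Gauge Bundles and Equivariant Braidings\\ for Arbitrary Structure Groups}
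\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge coalgebra of a quantum principal bundle is known to be a braided Hopf *-algebra over the base if the structure group is classical. We find the exact range of this theorem. It holds for all bundles with a given compact quantum structure group if and only if the group admits a hermitian matched pair of actions. This is so for all duals of discrete groups and all groups with a unitary braiding, and it fails for every group not of Kac type. In complete generality, the gauge coalgebra generates a universal braided Hopf *-algebra acting on the bundle. The universal construction extends to differential forms, for an arbitrary calculus on the bundle and on the group.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the group structure of quantum gauge transformations. Let $\B$ be the algebra of a quantum principal bundle $P$, with base $M$ and structure group $G$. \Dj ur\dj evi\'c \cite{D} constructed a braid operator $\sigma_M$ on $\B\otimes_M\B$, and a coalgebra $\cL$ over the base which coacts on $\B$ and describes the gauge transformations. For classical $G$ he proved that $\sigma_M$ is equivariant and that $\cL$ is a braided Hopf *-algebra over $M$. He obtained the same for differential forms, when the calculus on $G$ is classical too. Our aim is to remove these assumptions as far as this is possible.

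The later results known to us either keep a commutativity assumption or concern a different object. Aschieri, Landi and Pagani \cite{ALP} use Majid's transmutation \cite{Ma} to treat coquasitriangular structure groups. Their total space is quasi-commutative, which makes the base central. The Ehresmann--Schauenburg bialgebroid \cite{S} needs no such assumption, but it lies in $\B\otimes\B$ and corresponds to the gauge groupoid rather than to the bundle of groups. The braiding and its differential extension are developed further in \cite{DLW}. Finally, \cite[Section 5]{D} announces a braided quantum group containing $\cL$ for general $G$. Its construction is only indicated there, and we make no claim about its relation to ours.

In Section~2 we express all the relevant maps through the functor of associated bimodules. We also introduce minimal bundles, for which this functor is full.

Section~3 contains the unconditional result. If $\V$ is the base algebra, then the invariants of the amalgamated free product $\B*_\V\B$ form a braided Hopf *-algebra over $M$. It is generated by $\cL$, and it is universal among all families of gauge transformations (Theorem~\ref{univ}). The same is true for differential forms, whatever the calculus (Theorem~\ref{dg}).

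In Section~4 we ask when $\cL$ itself is a braided Hopf algebra. Every matched pair of actions on the Hopf algebra of $G$, in the sense of Ferri and Sciandra \cite{FS}, gives such a structure on every bundle, together with an equivariant braiding. On a minimal bundle there are no other structures, even under much weaker axioms (Theorem~\ref{class}). This yields a necessary and sufficient condition on $G$ (Corollary~\ref{iff}).

The last section analyzes this condition. It forces the representation category of $G$ modulo its centre to be braided, and unitarily so in the presence of the involution (Theorem~\ref{adj}). In particular, the theorem of \cite{D} is false for $SU_q(2)$, although it becomes true if the involution is dropped. For $U_N^+$ it is false even then.

The Hopf-algebraic tools are Radford's theorem on projections \cite{R,Ma} and the description of matched pairs of actions by double cross products \cite{FS,Li,Le}. We do not classify the structures carried by $\cL$ on an individual non-minimal bundle.

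\section{Associated Bimodules}

Let $G$ be a compact quantum group, with polynomial Hopf *-algebra $\A$, coproduct $\phi(a)=a_1\otimes a_2$, counit $\e$, antipode $\k$ and Haar measure $h$. A quantum principal $G$-bundle $P$ is a unital *-algebra $\B\neq0$ with a coaction $F(b)=b_0\otimes b_1$ by a unital *-homomorphism, such that
$$X\colon\B\otimes_M\B\to\B\otimes\A,\qquad X(b\otimes q)=bq_0\otimes q_1,$$
is bijective. Here $\otimes_M$ is the tensor product over the fixed-point algebra $\V$. We put $\tau(a)=X^{-1}(1\otimes a)$. We denote by $\B_n$ the $n$-th tensor power of $\B$ over $\V$, by $F_2$ the diagonal coaction on $\B_2$, and by $\mu_M\colon\B_2\to\B$ the product.

The gauge coalgebra $\cL$ of \cite{D} is the space of $F_2$-invariants. The canonical braiding and the coaction $\Delta\colon\B\to\cL\otimes_M\B$ are
$$\sigma_M(b\otimes q)=b_0q\,\tau(b_1),\qquad \Delta(b)=b_0\otimes\tau(b_1).$$
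The coproduct $\phi_M$ and the counit $\e_M$ of $\cL$ are the restrictions of $\Delta\otimes\id$ and $\mu_M$.

We call $P$ \emph{minimal} if the only elements of $\B$ commuting with $\V$ are the scalars. The following free product construction is modelled on Ueda's minimal actions \cite{Ue}.

\begin{lem}\label{min}
Every $G$ has a minimal bundle.
\end{lem}

\begin{proof}
Let $\B=\A*\C\langle z_1,z_2\rangle$, with $z_k^*=z_k$. Let $F$ be $\phi$ on $\A$, and let $F(z_k)=z_k\otimes1$. The map $X$ is onto because $X(\k(a_1)\otimes a_2)=1\otimes a$, and for compact $G$ this implies bijectivity \cite{Sn}. With $W=\C z_1\oplus\C z_2$ we have a grading $\B=\bigoplus_n\A\otimes(W\otimes\A)^{\otimes n}$. A homogeneous $b$ commutes with $z_k$ if and only if $1\otimes z_k\otimes b=b\otimes z_k\otimes1$. For $n\geq1$ this says in particular that the first $W$-factor of $b$ is $z_k$. If it holds for both $k$, then $b=0$. For $n=0$ it says that $b$ is a scalar.
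\end{proof}

For a left $\A$-comodule $U$, with coaction $u\mapsto u_{-1}\otimes u_0$, the associated $\V$-bimodule is the cotensor product
$$\Phi(U)=\B\cot U=\Bigl\{\textstyle\sum b\otimes u:\ \sum b_0\otimes b_1\otimes u=\sum b\otimes u_{-1}\otimes u_0\Bigr\}.$$
If $U$ is a comodule *-algebra, then $\Phi(U)$ is a *-subalgebra of $\B\otimes U$. The next lemma is essentially standard \cite{Ul,Sn,DT}. We give a proof that will also apply to differential forms.

\begin{lem}\label{phi}
\bla{i} The functor $\Phi$ is exact and preserves direct sums. For a right $\V$-module $N$, the invariants of $N\otimes_M\B$ are $N$.

\bla{ii} Multiplication gives bijections
$$\B\otimes_M\Phi(U)\to\B\otimes U,\qquad \Phi(U')\otimes_M\Phi(U)\to\Phi(U'\otimes U).$$
In particular, a linear or antilinear map $f$ on $U$ is zero as soon as $\id\otimes f$, respectively ${*}\otimes f$, vanishes on $\Phi(U)$.

\bla{iii} If $P$ is minimal, every $\V$-bimodule map $\Phi(U)\to\Phi(U')$ is $\Phi(f)$ for a unique comodule map $f$.
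\end{lem}

\begin{proof}
The map $t(a)=h(a)1$ is a unital comodule map $\A\to\B$. Following \cite{Doi}, consider the maps
$$b\otimes a\mapsto b_0\,t(\k(b_1)a),\qquad b\otimes a\mapsto t(a\k^{-1}(b_1))\,b_0.$$
Both are colinear retractions of $F\colon\B\to\B\otimes\A$. The first is left $\V$-linear and the second is right $\V$-linear. Since $(\B\otimes\A)\cot U=\B\otimes U$, it follows that $\Phi$ is exact, preserves sums, and satisfies
$$N\otimes_M\Phi(U)=(N\otimes_M\B)\cot U,\qquad \Phi(U)\otimes_MN'=(\B\otimes_MN')\cot U$$
for right modules $N$ and left modules $N'$. Taking $U=\C$ completes \bla{i}.

Taking $N=\B$ and using $X$, we get the first bijection in \bla{ii}. It carries the coaction on the factor $\B$ to
\begin{equation}\label{rho}
b\otimes u\mapsto b_0\otimes u_0\otimes b_1\k(u_{-1}).
\end{equation}
Hence $\Phi(U')\otimes_M\Phi(U)=(\B\otimes U)\cot U'$, and by \eqref{rho} the equations defining this space are those defining $\Phi(U'\otimes U)$. The last assertion of \bla{ii} follows from $\B\cdot\Phi(U)=\B\otimes U$.

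Let $g\colon\Phi(U)\to\Phi(U')$ be a bimodule map. Then $\id\otimes g$ is a map $\B\otimes U\to\B\otimes U'$ which is left $\B$-linear and right $\V$-linear. The image of $1\otimes u$ commutes with $\V$, so by minimality it has the form $1\otimes f(u)$. Thus $g$ is the restriction of $\id\otimes f$. Since $\id\otimes g$ preserves \eqref{rho}, the map $f$ is colinear.
\end{proof}

The map $F$ identifies $\B$ with $\Phi(\A)$, and hence $\B_n$ with $\Phi(\A^{\otimes n})$. In this picture $F$ comes from the right regular coaction, $X=\id\otimes\e\otimes\id$, and $\tau(a)=1\otimes\k(a_1)\otimes a_2$. Therefore
\begin{equation}\label{psi0}
\sigma_M=\Phi(\psi_0),\qquad\psi_0(a\otimes c)=a_1c\,\k(a_2)\otimes a_3.
\end{equation}
The invariants of the right diagonal coaction on $\A\otimes\A$ are the elements $a_1\otimes\k(a_2)$. They form a copy of the comodule $\A^{\ad}$, which is $\A$ with the coaction $a\mapsto a_1\k(a_3)\otimes a_2$. Also, $\Delta$ comes from $a\mapsto a_1\otimes\k(a_2)\otimes a_3$. We conclude that
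\begin{equation}\label{L}
\cL=\Phi(\A^{\ad}),\qquad\Delta=\Phi(\phi),\qquad\phi_M=\Phi(\phi),\qquad\e_M=\Phi(\e),
\end{equation}
where $\phi$ is viewed as a map $\A\to\A^{\ad}\otimes\A$ and $\A^{\ad}\to\A^{\ad}\otimes\A^{\ad}$ respectively.

\section{The Universal Gauge Bundle}
\subsection{The Level of Spaces}

We first list the properties that we require. Let $\G$ be an algebra with a unital homomorphism $\V\to\G$. Let $\chi\colon\B\otimes_M\G\to\G\otimes_M\B$ and $\Delta\colon\B\to\G\otimes_M\B$ be bimodule maps. We call $(\G,\chi,\Delta)$ a \emph{gauge family} if the following conditions hold.
\begin{itemize}
\item[(G1)] We have $\chi(1\otimes x)=x\otimes1$ and $\chi(b\otimes1)=1\otimes b$, and the product $(x\otimes b)(y\otimes q)=x\chi(b\otimes y)q$ on $\G\otimes_M\B$ is associative.
\item[(G2)] The maps $\Delta$ and $\id\otimes F$ are unital homomorphisms, and $(\id\otimes F)\Delta=(\Delta\otimes\id)F$.
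\end{itemize}
The family is \emph{hermitian} if $\G\otimes_M\B$ carries a *-structure for which $\Delta$, $\id\otimes F$ and $b\mapsto1\otimes b$ are hermitian. Then $\G$, being the algebra of invariants, is a *-algebra.

A \emph{gauge bundle} is a gauge family in which $\G$ is a braided Hopf algebra over $M$ and $\B$ is its comodule algebra. In detail, $\G$ is a $\V$-coalgebra with coproduct $\phi_M$ and counit $\e_M$, the map $\Delta$ is a coaction, $\chi$ is bijective, and
\begin{itemize}
\item[(G3)] $(\phi_M\otimes\id)\chi=(\id\otimes\chi)(\chi\otimes\id)(\id\otimes\phi_M)$ and $(\e_M\otimes\id)\chi=\id\otimes\e_M$.
\end{itemize}
Furthermore, there is a bijective bimodule braid operator $\Sigma$ on $\G\otimes_M\G$, satisfying
$$(\id\otimes\Delta)\chi=(\Sigma\otimes\id)(\id\otimes\chi)(\Delta\otimes\id).$$
The product, unit, coproduct and counit pass through $\Sigma$ on either side, in the same way as $\phi_M$ and $\e_M$ pass through $\chi$ in (G3). The maps $\phi_M$ and $\e_M$ are homomorphisms, the product of $\G\otimes_M\G$ being twisted by $\Sigma$. Finally, $\id_\G$ has a convolution inverse. A gauge bundle is \emph{hermitian} if it is so as a family, and if $\phi_M$ and $\e_M$ are *-homomorphisms for the involution $(x\otimes y)^*=\Sigma(y^*\otimes x^*)$.

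In these terms, \cite[Section 4]{D} shows that $\cL$ is a hermitian gauge bundle when $G$ is classical.

Gauge bundles will be constructed from the following data. A \emph{section pair} is a Hopf algebra $\K$ with bijective antipode, together with Hopf algebra maps
$$i,j\colon\A\to\K,\qquad p\colon\K\to\A,\qquad pi=pj=\id.$$
The name is taken from \cite{Le}. The pair is \emph{hermitian} if $\K$ is a Hopf *-algebra and $i,j,p$ are hermitian.

Radford's theorem \cite{R,Ma} states that $\cH=\{g\in\K: g_1\otimes p(g_2)=g\otimes1\}$ is a Hopf algebra in the category of left Yetter--Drinfeld modules over $\A$. Its action, coaction and coproduct are
$$a\triangleright g=j(a_1)\,g\,j\k(a_2),\quad g_{-1}\otimes g_0=p(g_1)\otimes g_2,\quad\phi_\cH(g)=g_1\,j\k p(g_2)\otimes g_3.$$
Moreover, $g\otimes a\mapsto gj(a)$ is a bijection $\cH\otimes\A\to\K$. For each left comodule $U$ we thus have a bijective comodule map
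$$c_U\colon U\otimes\cH\to\cH\otimes U,\qquad c_U(u\otimes g)=(u_{-1}\triangleright g)\otimes u_0.$$
It is natural and multiplicative in $U$, and the structure maps of $\cH$ pass through it.

\begin{pro}\label{pair}
For every section pair and every bundle $P$, the bimodule $\G_\K=\Phi(\cH)$ is a gauge bundle. It is hermitian if the pair is. There is a coalgebra map $\iota\colon\cL\to\G_\K$ intertwining the coactions on $\B$. This map is injective, respectively bijective, if $a\otimes c\mapsto i(a)j(c)$ is.
\end{pro}

\begin{proof}
We apply $\Phi$ to the structure maps of $\cH$, and put $\chi=\Phi(c_\A)$ and $\Sigma=\Phi(c_\cH)$. The projection $p$ makes $\K$ an $\A$-bicomodule algebra. On $\K=\cH\otimes\A$ the product is the one twisted by $c_\A$, the left coaction is the tensor product coaction, and the right coaction is $\id\otimes\phi$. Hence $\G_\K\otimes_M\B=\Phi(\K)$ as algebras, and $b\mapsto1\otimes b$ is $\Phi(j)$. We set $\Delta=\Phi(i)$. Then (G1) and (G2) hold, since $i$ is a map of bicomodule algebras.

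Let $\theta(a)=i(a_1)j\k(a_2)$. We have
$$\phi\theta(a)=i(a_1)j\k(a_3)\otimes\theta(a_2).$$
It follows that $\theta$ takes values in $\cH$, that it is a comodule map on $\A^{\ad}$, and that $\phi_\cH\theta=(\theta\otimes\theta)\phi$. Since $i(a)=\theta(a_1)j(a_2)$, the map $\Delta$ is a coaction. By \eqref{L}, the map $\iota=\Phi(\theta)$ intertwines the two coactions. The identity $i(a)j(c)=\theta(a_1)j(a_2c)$ shows that $\theta$ is injective or bijective whenever $a\otimes c\mapsto i(a)j(c)$ is.

The relation between $\Delta$, $\chi$ and $\Sigma$ is the naturality of $c_U$ for $i\colon\A\to\cH\otimes\A$. The remaining axioms are the images under $\Phi$ of the corresponding identities in $\cH$.

Now let the pair be hermitian. Then $\Phi(\K)$ is a *-algebra, and the family is hermitian. The map
$$\lambda(g\otimes g')=g\,j(g'_{-1})\otimes g'_0$$
embeds the twisted algebra $\cH\otimes\cH$ in $\K\otimes\K$, and it is hermitian on each factor. So $\cH\otimes\cH$ is a comodule *-algebra, in which both factors are *-subalgebras. Since $\lambda\phi_\cH=\phi$, the map $\phi_\cH$ is hermitian. Applying $\Phi$, we obtain the required involution on $\G_\K\otimes_M\G_\K$ and the hermiticity of $\phi_M$ and $\e_M$.
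\end{proof}

The coactions on the two copies of $\B$ extend to a coaction on $\B*_\V\B$. Let $\G(P)$ be the *-algebra of its invariants. Geometrically, this is the quotient $(P\times_MP)/G$, with the fibre product formed among all quantum spaces.

\begin{thm}\label{univ}
Let $G$ and $P$ be arbitrary.

\bla{i} The algebra $\G(P)$ is a hermitian gauge bundle.

\bla{ii} The gauge coalgebra embeds in $\G(P)$, compatibly with the coactions, and generates it as a *-algebra.

\bla{iii} For every gauge family $(\G',\chi',\Delta')$ there is a unique $\V$-algebra homomorphism $\gamma\colon\G(P)\to\G'$ such that
$$(\gamma\otimes\id)\Delta=\Delta',\qquad(\gamma\otimes\id)\chi=\chi'(\id\otimes\gamma).$$
It is hermitian if the family is.
\end{thm}

\begin{proof}
Let $\K=\A*\A$, with the two inclusions $i,j$ and the map $p$ which is the identity on both copies. This is a hermitian section pair. The algebra $\K$ is the quotient of the tensor algebra of $\A\oplus\A$ by the relations expressing the products and units of the two copies. These relations are images of comodule maps. By Lemma~\ref{phi}, the functor $\Phi$ turns this presentation into the corresponding presentation of $\B*_\V\B$. Therefore
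\begin{equation}\label{free}
\G_\K\otimes_M\B=\Phi(\K)=\B*_\V\B,
\end{equation}
the two copies of $\B$ being $\Delta(\B)$ and $1\otimes\B$. Taking invariants gives $\G_\K=\G(P)$, and \bla{i} follows from Proposition~\ref{pair}.

The map $a\otimes c\mapsto i(a)j(c)$ is split by the natural homomorphism $\K\to\A\otimes\A$, so $\iota$ is injective. Let $\bar\theta(a)=j(a_1)i\k(a_2)$. Direct computations give
$$\theta(a)^*=\bar\theta(\k(a)^*),\qquad a\triangleright\theta(c)=\bar\theta(a_1)\theta(a_2c).$$
Let $\cH'\subseteq\cH$ be the subalgebra generated by $\A\triangleright\theta(\A)$. It is $\A$-stable, so $\cH'j(\A)$ is a subalgebra of $\K$. This subalgebra contains $i(\A)$ and $j(\A)$, hence $\cH'=\cH$. Thus $\cH$ is generated by $\theta(\A)$ and $\theta(\A)^*$. Applying $\Phi$ proves \bla{ii}.

For a gauge family, $\Delta'$ and $b\mapsto1\otimes b$ are equivariant homomorphisms $\B\to\G'\otimes_M\B$ which agree on $\V$. By \eqref{free} they extend uniquely to an equivariant homomorphism $\G(P)\otimes_M\B\to\G'\otimes_M\B$. It is hermitian if the family is. By Lemma~\ref{phi}\bla{i} it restricts to a map $\gamma\colon\G(P)\to\G'$, and by right $\B$-linearity it equals $\gamma\otimes\id$. This gives both identities. Conversely, the identities say that $\gamma\otimes\id$ is such an extension, so $\gamma$ is unique.
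\end{proof}

Taking $\G'=\V$ with the trivial twist, we see that the sections of $\G(P)$ are precisely the equivariant endomorphisms of $\B$ fixing $\V$. For classical $G$, the gauge bundle of \cite{D} is a quotient of $\G(P)$.

\subsection{Differential Structures}

Let $\Gamma$ be any bicovariant first-order *-calculus over $G$. Its universal envelope $\Gamma^\wedge$ is a graded-differential Hopf *-algebra. We have $\Gamma^\wedge=\A\otimes\Gamma_{\inv}^\wedge$, where the left-invariant part is generated by the forms $\pi(a)=\k(a_1)da_2$.

Let $\Omega(P)$ be any calculus on the bundle in the sense of \cite[Section 3]{D}. Thus $\Omega(P)$ is a graded-differential *-algebra generated by $\B$, and $F$ extends to a graded-differential coaction $\widehat F$ of $\Gamma^\wedge$. Its invariants are denoted by $\Omega(M)$. The extension of $X$ to differential forms is bijective, by a theorem of \Dj ur\dj evi\'c; see \cite[Theorem 5.3]{DLW}. Since $\Gamma^\wedge$ is not cosemisimple, we need a replacement for the Haar measure.

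\begin{lem}\label{int}
There is a unital, degree-preserving comodule map $t\colon\Gamma^\wedge\to\Omega(P)$.
\end{lem}

\begin{proof}
Let $\Omega_k=\widehat F^{-1}(\Omega(P)\otimes\Gamma^{\wedge\leq k})$, so that $\Omega_0=\hor(P)$ consists of the horizontal forms. Projecting $\Gamma^\wedge$ onto $\A$ makes $\Omega(P)$ an $\A$-comodule. We can therefore choose a graded $\A$-colinear projection $e\colon\Omega(P)\to\hor(P)$. Consider the $\Gamma^\wedge$-colinear map
$$T=(e\otimes\id)\widehat F\colon\Omega(P)\to\hor(P)\cot\Gamma^\wedge,$$
the cotensor product being over $\A$. We claim that $T$ is bijective.

For $w\in\Omega_k$, let $s_k(w)$ be the component of $\widehat F(w)$ in $\Omega(P)\otimes\Gamma^{\wedge k}$. By coassociativity its first leg is horizontal, so it is also the corresponding component of $T(w)$. The kernel of $s_k$ is $\Omega_{k-1}$. It remains to show that $s_k$ maps onto
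$$\hor(P)\cot\Gamma^{\wedge k}=\widehat F(\hor(P))\,(1\otimes\Gamma^{\wedge k}_{\inv}).$$
We have $s_0=\widehat F$ and $s_{k+l}(ww')=s_k(w)s_l(w')$. If $\sum bF(q)=1\otimes a$, then
$$s_1\Bigl(\sum b\,dq\Bigr)=\sum b_0q_0\otimes b_1q_1\pi(q_2)=1\otimes\pi(a).$$
These three facts prove the claim.

Now $\vartheta\mapsto1\otimes h(\vartheta_{-1})\vartheta_0$, formed with the left coaction of $\A$, is a colinear map $\Gamma^\wedge\to\hor(P)\cot\Gamma^\wedge$. Its composition with $T^{-1}$ is the required $t$.
\end{proof}

Differential gauge families and gauge bundles are defined as before, with $\Omega(P)$, $\Omega(M)$, $\Gamma^\wedge$ in place of $\B$, $\V$, $\A$. All structure maps are chain maps of degree zero, and the usual sign rule applies. Let $\widehat\cL$ be the differential gauge coalgebra, that is, the invariants of $\Omega(P)\otimes_{\Omega(M)}\Omega(P)$.

\begin{thm}\label{dg}
For arbitrary $\Gamma$ and $\Omega(P)$, the invariants of $\Omega(P)*_{\Omega(M)}\Omega(P)$ form a hermitian differential gauge bundle, with degree zero part $\G(P)$. It contains $\widehat\cL$, is generated by it as a *-algebra, and is universal among differential gauge families. Proposition~\ref{pair} holds for graded-differential section pairs over $\Gamma^\wedge$.
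\end{thm}

\begin{proof}
The proof of Lemma~\ref{phi}\bla{i},\bla{ii} uses only the bijectivity of $X$ and $\k$, and the map $t$. Lemma~\ref{int} supplies this map. It need not commute with $d$, because it only serves to show that certain chain maps are injective or surjective. So $\Omega(P)\cot-$, now over $\Gamma^\wedge$, is an exact monoidal functor on differential comodules, and it preserves sums.

Radford's theorem is valid in the symmetric category of complexes \cite{Be}. The proofs of \eqref{L}, Proposition~\ref{pair} and Theorem~\ref{univ} use only these facts and the Hopf algebra axioms. They therefore apply in that category, the universal pair being $\Gamma^\wedge*\Gamma^\wedge$. Its degree zero part is $\A*\A$.
\end{proof}

\section{Products on the Gauge Coalgebra}

A section pair will be called a \emph{double} if $a\otimes c\mapsto i(a)j(c)$ is bijective. We then identify $\K$ with the coalgebra $\A\otimes\A$. The product is described by the bijective coalgebra map $\psi(a\otimes c)=j(a)i(c)$. Like any coalgebra map into a tensor product, $\psi$ is determined by its components:
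$$\psi(a\otimes c)=(a_1\la c_1)\otimes(a_2\ra c_2).$$
Here $\la$ is a left action and $\ra$ is a right action of $\A$ on itself. Applying $p$ gives $ac=(a_1\la c_1)(a_2\ra c_2)$. In this way doubles are the same thing as the \emph{matched pairs of actions} of \cite{FS}; see \cite{Li} and \cite[Theorem 2.12]{Le}.

\begin{pro}\label{braid}
Let $\K$ be a double and let $P$ be any bundle. Then
$$\sigma_\K(b\otimes q)=b_0q_0\,\tau(b_1\ra q_1)$$
is a bimodule automorphism of $\B_2$, with the following properties.

\bla{i} It satisfies the braid equation, and $\mu_M\sigma_\K=\mu_M$. The formula $(b\otimes q)(b'\otimes q')=b\sigma_\K(q\otimes b')q'$ defines an associative product.

\bla{ii} It is equivariant: $F_2\sigma_\K=(\sigma_\K\otimes\id)F_2$.

\bla{iii} The coalgebra $\cL$ is a subalgebra of $\B_2$, and it is a gauge bundle with its canonical maps $\Delta$, $\phi_M$, $\e_M$.

\bla{iv} If $\K$ is hermitian, then so is this gauge bundle, and $(b\otimes q)^*=\sigma_\K(q^*\otimes b^*)$ is a *-structure on $\B_2$.
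\end{pro}

\begin{proof}
We have $\B_2=\Phi(\K)$, with $b\otimes q$ corresponding to $\Delta(b)(1\otimes q)$. Since $X=\id\otimes\e\otimes\id$, the map $\Phi(\psi)$ is $\sigma_\K$. Thus the product in \bla{i} is that of $\Phi(\K)$. The maps $\mu_M=\Phi(p)$ and $F_2$ are homomorphisms for it, and $\iota$ is the identity of $\cL$. By Proposition~\ref{pair}, only the braid equation remains.

This equation is known for $\psi$ \cite{LYZ,GGV}, by the following argument. Both of its sides are coalgebra endomorphisms of $\A^{\otimes3}$. On $a\otimes a'\otimes a''$, both have first component $aa'\la a''$ and third component $a\ra a'a''$. On both sides the convolution product of the three components is $aa'a''$. The outer components are convolution invertible, so the middle ones coincide.
\end{proof}

The converse needs only a small part of the axioms of a gauge bundle. By a \emph{gauge structure} on $\cL$ we mean a $\V$-algebra structure with unit $1\otimes1$, together with a twist $\chi$, such that (G1)--(G3) hold for the canonical $\Delta$, $\phi_M$, $\e_M$. No braid operator or antipode is assumed, and $\phi_M$, $\e_M$ need not be multiplicative.

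\begin{thm}\label{class}
If $P$ is minimal, Proposition~\ref{braid} gives a bijection between matched pairs of actions on $\A$ and gauge structures on $\cL$. Hermitian structures correspond to hermitian doubles. In particular, every gauge structure is that of a gauge bundle.
\end{thm}

\begin{proof}
Consider a gauge structure. By Lemma~\ref{phi}\bla{iii} and \eqref{L}, the product and $\chi$ come from comodule maps
$$\A^{\ad}\otimes\A^{\ad}\to\A^{\ad},\qquad\chi_0\colon\A\otimes\A^{\ad}\to\A^{\ad}\otimes\A.$$
As $\Phi$ is faithful, these satisfy the analogues of (G1)--(G3). Hence $\K=\A^{\ad}\otimes\A$ is a left comodule algebra with $\Phi(\K)=\cL\otimes_M\B$. The maps $i(a)=a_1\otimes a_2$ and $j(a)=1\otimes a$ are homomorphisms, and $a\otimes c\mapsto i(a)j(c)=a_1\otimes a_2c$ is bijective.

Put $l=(\id\otimes\e)\chi_0$. The multiplicativity of $\id\otimes\phi$ gives $(\id\otimes\phi)\chi_0(a\otimes c)=\chi_0(a_1\otimes c)\otimes a_2$, and so
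$$\chi_0(a\otimes c)=l(a_1\otimes c)\otimes a_2.$$
Condition (G3) now says that $l$ is a coalgebra map. Write $w=a\otimes c$ for an element of the tensor product coalgebra. Let $m(w)=ac$ and $r(w)=\k l(w_1)\,m(w_2)$. Then
\begin{equation}\label{ji}
j(a)i(c)=l(w_1)\otimes m(w_2)=il(w_1)\,jr(w_2).
\end{equation}
The map $w\mapsto j(a)i(c)$ is left colinear. Expressing this through the middle term of \eqref{ji}, and applying $\e$ to the last leg, we find
$$m(w_1)\otimes l(w_2)=l(w_1)\,r(w_3)\otimes l(w_2).$$
Convolving the first leg with $\k l$ from the left gives
\begin{equation}\label{swap}
r(w_1)\otimes l(w_2)=r(w_2)\otimes l(w_1).
\end{equation}
Consequently
$$\phi r(w)=r(w_2)\otimes\k l(w_1)m(w_3)=r(w_1)\otimes r(w_2).$$
Using \eqref{swap} once more, we see that $w\mapsto l(w_1)\otimes r(w_2)$ is a coalgebra map.

By \eqref{ji}, the algebra $\K=i(\A)j(\A)$ is therefore a bialgebra, with $i$ and $j$ coalgebra maps. It has the antipode $i(a)j(c)\mapsto j\k(c)\,i\k(a)$. This antipode is bijective: since $\k$ is bijective, $j\k^{-1}(c)\,i\k^{-1}(a)$ defines an antipode for the opposite coproduct. The map $p(i(a)j(c))=ac$ is multiplicative because $l(w_1)r(w_2)=m(w)$. So $\K$ is a double. For this double $\theta(a)=a\otimes1$, so it gives back the original product and twist. Conversely, if the gauge structure came from a double, then $\K$ is that double, by the uniqueness in Lemma~\ref{phi}\bla{iii}.

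Finally, let the structure be hermitian. Define an antilinear map on $\K$ by $(i(a)j(c))^\dagger=j(c^*)i(a^*)$. The elements $\Delta(b)(1\otimes q)$ span $\Phi(\K)$, and their adjoints are $(1\otimes q^*)\Delta(b^*)$. Hence the involution of $\Phi(\K)$ is the restriction of ${*}\otimes\dagger$. Its antimultiplicativity means that ${*}\otimes f$ vanishes on $\Phi(\K\otimes\K)$, where $f(k\otimes k')=(kk')^\dagger-k'^\dagger k^\dagger$. By Lemma~\ref{phi}\bla{ii} we have $f=0$. Thus $\dagger$ is a *-structure for which $i$ and $j$ are hermitian. The coproduct and $p$ are hermitian on generators, so the double is hermitian.
\end{proof}

Together with Lemma~\ref{min}, this gives the exact range of the theorem of \cite{D}.

\begin{cor}\label{iff}
For a compact quantum group $G$, the following are equivalent.

\bla{i} For every $G$-bundle, the gauge coalgebra with its canonical coaction can be made into a gauge bundle.

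\bla{ii} For some minimal $G$-bundle, $\cL$ admits a gauge structure.

\bla{iii} The Hopf algebra $\A$ admits a matched pair of actions.

The equivalence remains true if all three structures are required to be hermitian.\qed
\end{cor}

Neither minimality nor (G3) can be omitted from \bla{ii}. For the bundle $G$ over a point, $\cL=\A$ is always a gauge bundle, with $\chi$ the transposition. For any bundle, Nuss's twist \cite{Nu}
$$b\otimes q\mapsto bq\otimes1+1\otimes bq-b\otimes q$$
turns $\B_2$ into the square-zero extension of $\B$ by $\ker\mu_M$. This gives a degenerate product on $\cL$ satisfying (G1) and (G2).

We can also decide when the canonical braiding itself may be used. Let $\A_{\ad}$ be the Hopf *-subalgebra generated by the coefficients of the representations $\bar x\otimes x$, with $x$ irreducible. Let $G_{\ad}$ be the corresponding quotient of $G$. For classical $G$ it is the quotient by the centre.

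\begin{pro}\label{can}
On any bundle, $\sigma_M$ is equivariant if and only if $\A_{\ad}$ is central in $\A$. In this case $\sigma_M=\sigma_\K$ for a hermitian double $\K$.
\end{pro}

\begin{proof}
If $\sigma_M$ is equivariant, then the map $\psi_0$ of \eqref{psi0} is right colinear. Applying $\e$ to the first leg of this condition gives $a_1\otimes a_2c=a_3\otimes a_1c\,\k(a_2)a_4$. Equivalently,
$$a_2\otimes\k(a_1)a_3\,c=a_2\otimes c\,\k(a_1)a_3,$$
and this is the centrality of $\A_{\ad}$.

Conversely, assume centrality and put $a\la c=a_1c\,\k(a_2)$. The last identity gives $a_1\otimes(a_2\la c)=a_2\otimes(a_1\la c)$. It follows that $\la$, and then $\psi_0$, are coalgebra maps. Take the *-algebra $\A\otimes\A$, with $i(a)=a\otimes1$, $j=\phi$ and $p=\id\otimes\e$. It factorizes as $i(\A)j(\A)$, with twist $\psi_0$. Hence it is a hermitian double, for the coproduct making $i$ and $j$ coalgebra maps.
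\end{proof}

\section{Admissible Structure Groups}

We now examine condition \bla{iii} of Corollary~\ref{iff}. Let $\Rep(G)$ be the category of finite-dimensional unitary representations. Given a section pair, we write $x$ for the image of a representation $x$ under $i$, and $\hat y$ for the image of $y$ under $j$. Tensor products of representations are written by juxtaposition.

Every braiding $c$ of $\Rep(G)$ gives a double $\K_c$, the quantum double of the coquasitriangular Hopf algebra $\A$; see \cite[Chapter 7]{Ma} and \cite[Section 5]{FS}. It is the quotient of $\A*\A$ by the relations making each $c_{y,x}$ an intertwiner $\hat yx\to x\hat y$. If $c$ is unitary, then $\K_c$ is hermitian. Indeed, for unitary matrices $c$, $W$, $W'$, the adjoint of $cW-W'c$ is $-W^*c^*(cW-W'c)c^*W'^*$, so the ideal of relations is self-adjoint.

Modulo the centre, the converse holds. The first step of the proof, on the level of fusion rules, is as in \cite{MPP}.

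\begin{thm}\label{adj}
\bla{i} If $\A$ has a double, then $\Rep(G_{\ad})$ admits a braiding. If the double is hermitian, the braiding can be taken unitary.

\bla{ii} If $G=G_{\ad}$, then $c\mapsto\K_c$ is a bijection between braidings of $\Rep(G)$ and doubles. Unitary braidings correspond to hermitian doubles.
\end{thm}

\begin{proof}
Fix a representative of each irreducible class, and call these representatives letters. Since $\K=\A\otimes\A$ as a coalgebra,
\begin{equation}\label{schur}
\Mor(x\hat y,x'\hat y')=\Mor(x,x')\otimes\Mor(y,y').
\end{equation}
The irreducible representations of $\K$ are the $x\hat y$ with $x,y$ letters. The representation $\hat yx$ is dual to one of these, so it is irreducible. Hence there are letters $y\la x$ and $y\ra x$, and isomorphisms
$$f_{y,x}\colon\hat yx\to(y\la x)\,\widehat{(y\ra x)}.$$
In the hermitian case we choose them unitary. For words $Y$ and $Z$, crossing the letters one at a time gives an isomorphism $f_{Y,Z}\colon\widehat YZ\to Z'\widehat{Y'}$.

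If a letter $w$ is contained in $y_1y_2$, then $w\la x=y_1\la(y_2\la x)$. Also $1\la x=x$. The analogous rules hold for $\ra$. In particular
\begin{equation}\label{perm}
\bar y\la(y\la x)=x,\qquad(y\ra x)\ra\bar x=y.
\end{equation}
Call a word $\bar yy$ a \emph{block}. These are the two-letter words containing the trivial representation. For a block $Y$ we fix a nonzero intertwiner $e_Y\colon Y\to1$, which is unique up to a scalar.

By \eqref{perm}, a letter that crosses a block is unchanged. The block becomes another block: if $\widehat Yx\cong x\widehat{Y'}$, then $x\widehat{Y'}$ contains $x$, so $Y'$ contains the trivial representation. The same holds on the other side. Consequently, when two blocks $Y$ and $Z$ cross, all four letters are unchanged, and $f_{Y,Z}$ maps $\widehat YZ$ to $Z\widehat Y$.

The space $\Mor(\widehat YZ,1)$ is one-dimensional. So there is a unique multiple $c_{Y,Z}$ of $f_{Y,Z}$ with
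$$(e_Z\otimes e_Y)c_{Y,Z}=e_Y\otimes e_Z.$$
In the hermitian case, comparing norms shows that $c_{Y,Z}$ is unitary. For a letter $x$, the space $\Mor(\widehat Yx,x)$ is one-dimensional too. Hence $(\id\otimes e_{Y'})f_{Y,x}$ is a multiple of $e_Y\otimes\id$. Applying this to both letters of $Z$ and using the normalization, we get the first of the identities
\begin{equation}\label{cap}
(\id\otimes e_Y)c_{Y,Z}=e_Y\otimes\id,\qquad(e_Z\otimes\id)c_{Y,Z}=\id\otimes e_Z.
\end{equation}
The second follows symmetrically. We extend $c$ to products of blocks by the two hexagon rules. The first identity in \eqref{cap} then holds for a block $Y$ and any product of blocks $Z$, and similarly for the second.

Let us prove that $c$ is natural. Take a block $Y=\bar yy$ and an intertwiner $T\colon Z_1\to Z_2$ between products of blocks. The letter $y$ crosses $Z_1$ and $Z_2$ unchanged. So by \eqref{schur},
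$$f_{y,Z_2}(\id\otimes T)=(T'\otimes\id)f_{y,Z_1}$$
for some intertwiner $T'$, again between products of blocks. Repeating this with $\bar y$, we obtain an intertwiner $T''\colon Z_1\to Z_2$ such that
$$c_{Y,Z_2}(\id\otimes T)=(T''\otimes\id)c_{Y,Z_1}.$$
Composing with $\id\otimes e_Y$ and using \eqref{cap} gives $T''=T$. The hexagon rule extends this to products of blocks $Y$. Naturality in the other variable is proved in the same way.

Every representation of $G_{\ad}$ is a summand of a sum of products of blocks. Hence $c$ extends to a natural family of $\K$-isomorphisms $\hat yx\to x\hat y$ on $\Rep(G_{\ad})$, satisfying the hexagon rules. Applying $p$, we see that these are $G$-intertwiners. This proves \bla{i}.

If $G=G_{\ad}$, the relations of $\K_c$ hold in $\K$. They determine $\psi$, so $\K=\K_c$. Suppose that $\K_c=\K_{c'}$. By irreducibility, $c'_{y,x}=\beta(y,x)c_{y,x}$ on letters, with scalars $\beta(y,x)$. Naturality and the hexagon rule give $\beta(1,x)=1$, and $\beta(w,x)=\beta(y_1,x)\beta(y_2,x)$ for $w$ contained in $y_1y_2$. Thus $\beta(w,x)=1$ whenever $w$ occurs in a product of blocks, that is, always. The statement about unitarity follows from \bla{i} and the remark preceding the theorem.
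\end{proof}

A rigid C*-tensor category with a unitary braiding is amenable: the norm of the fusion matrix of each object equals its intrinsic dimension. This goes back to Longo and Roberts \cite[Theorem 5.31]{LR}; for the present form see \cite[Theorem 3.5]{NY}. For the representation category of a compact quantum group, amenability means that the group is coamenable and of Kac type \cite[Section 2.7]{NT}.

\begin{cor}\label{kac}
Suppose that the gauge coalgebra of some minimal $G$-bundle has a hermitian gauge structure. Then $G$ is of Kac type and $G_{\ad}$ is coamenable.
\end{cor}

\begin{proof}
By Theorems~\ref{class} and~\ref{adj}, the group $G_{\ad}$ is coamenable and of Kac type. For irreducible $x$ we then have $(\dim_qx)^2=\dim_q(\bar xx)=(\dim x)^2$.
\end{proof}

These results decide the question for the standard families of quantum groups.

\begin{pro}\label{ex}
\bla{i} If $\Rep(G)$ has a unitary braiding, or if $G$ is dual to a discrete group, then $\cL$ is a hermitian gauge bundle for every $P$.

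\bla{ii} Let $G$ be the $q$-deformation, $0<q<1$, of a nontrivial simply connected compact Lie group, or $O_N^+$ with $N\geq3$, or $S_N^+$ with $N\geq5$. Then $\cL$ is a gauge bundle for every $P$. On a minimal bundle it has no hermitian gauge structure.

\bla{iii} If $G=U_N^+$ with $N\geq2$, then on a minimal bundle $\cL$ has no gauge structure at all.
\end{pro}

\begin{proof}
In \bla{i} we use $\K_c$ in the first case. In the second case $\A_{\ad}=\C$, and Proposition~\ref{can} applies.

The categories in \bla{ii} are braided, for $O_N^+$ and $S_N^+$ because they are of Temperley--Lieb type \cite{NT,B2}. The $q$-deformations are not of Kac type. In the other two cases $G_{\ad}$ has the fusion rules of $SO(3)$. Its generating representation has dimension $N^2-1$ or $N-1$, while the norm of its fusion matrix is $3$. So $G_{\ad}$ is not coamenable, and Corollary~\ref{kac} applies.

The irreducible representations of $U_N^+$ are labelled by the words in $u$ and $\bar u$. The tensor product of two of them has their concatenation as its unique longest summand \cite{B1}. Suppose that a double exists. By \eqref{perm}, the maps $y\la\cdot$ and $\cdot\ra x$ are permutations of the labels, and they fix the empty word. Applying $p$ to $f_{y,x}$ shows that the concatenation of $y\la x$ and $y\ra x$ equals that of $y$ and $x$. Take $y=u$, and $x=u$ or $x=\bar u$. Both $y\la x$ and $y\ra x$ are nonempty, so $u\la u=u=u\la\bar u$. This contradicts the injectivity of $u\la\cdot$.
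\end{proof}

For the dual of a discrete group the result can be made more precise. A double is then the group algebra of an exactly factorized group. Hence, by Theorem~\ref{class} and \cite{LYZ,GV}, the gauge structures on a minimal bundle correspond bijectively to the skew brace structures having the given multiplicative group.

Moreover, in this case every $\Gamma^\wedge$ is graded-cocommutative, being generated by group-like elements and their differentials. Thus $\Gamma^\wedge\otimes\Gamma^\wedge$ is a hermitian graded-differential double, with $i$ the coproduct, $j(\vartheta)=1\otimes\vartheta$ and $p=\e\otimes\id$. By Theorem~\ref{dg}, the coalgebra $\widehat\cL$ is itself a hermitian differential gauge bundle, for every calculus.

For the groups in \bla{ii} and \bla{iii}, on the other hand, the gauge coalgebra of a minimal bundle must be enlarged in order to obtain a braided Hopf *-algebra. Theorem~\ref{univ} gives the universal such enlargement.

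\end{document}
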